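# The symmetry gap problem for all real simple parabolic geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the submaximal symmetry dimension of regular normal parabolic geometries for every real simple Lie algebra and every parabolic subalgebra. The Kruglikov–The upper bound is sharp for every non-split real form. In particular, the largest symmetry dimension of a non-flat quaternionic contact structure in dimension $4n+3$ is $2n^2+n+8$ in definite signature and $2n^2+n+9$ in indefinite signature.

## 1. Introduction

Let $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$ be a real simple Lie algebra, graded by a parabolic subalgebra $\mathfrak p=\mathfrak g_0\oplus\mathfrak g_+$. The *symmetry gap problem* asks for the largest dimension $\mathfrak S$ of the algebra of infinitesimal symmetries of a connected, non-flat, regular normal parabolic geometry of type $(\mathfrak g,\mathfrak p)$. Flatness is obstructed by the harmonic curvature, which takes values in the positive-degree part $H^2_+$ of $H^2(\mathfrak g_-,\mathfrak g)$. We assume $H^2_+\ne0$.

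For $\phi\in H^2_+$, define a graded subalgebra $\mathfrak s^\phi\subset\mathfrak g$ by
$$\mathfrak s^\phi_-=\mathfrak g_-,\qquad \mathfrak s^\phi_0=\{X\in\mathfrak g_0:X\phi=0\},\qquad \mathfrak s^\phi_k=\{X\in\mathfrak g_k:[X,\mathfrak g_{-1}]\subset\mathfrak s^\phi_{k-1}\}\quad(k>0).$$
Kruglikov and The [KT] proved that
$$\mathfrak S\le\mathfrak U:=\max_{\phi\ne0}\dim\mathfrak s^\phi .$$

### Previous results

For split $\mathfrak g$, and in the holomorphic category, [KT] computes $\mathfrak U$ and proves $\mathfrak S=\mathfrak U$, except in types $A_2/P_1\cong A_2/P_2$, $A_2/P_{1,2}$ and $B_2/P_1$, where $\mathfrak S=\mathfrak U-1$.

The non-split cases have been treated one geometry at a time:

- conformal structures [KT, DT];
- CR hypersurfaces [C, Kr];
- c-projective structures [KMT];
- almost quaternionic structures [KWZ].

For general real forms, The [T] describes both the determination of $\mathfrak U$ and the sharpness of the bound as "still largely open". We settle both questions for all simple $\mathfrak g$.

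### Results

**Theorem 1.** *If $\mathfrak g$ is real simple and not split, then $\mathfrak S=\mathfrak U$ for every $\mathfrak p$ with $H^2_+\neq0$.*

Thus the three split exceptions are the only ones. By [T, §2.2], it follows that in the non-split case every submaximally symmetric geometry is locally homogeneous wherever its harmonic curvature is nonzero.

Write $\mathfrak p_I$ for the standard parabolic subalgebra with set $I$ of crossed simple restricted roots. For classical algebras these roots are numbered along the Satake diagram. For exceptional algebras they are labelled by the Bourbaki numbers of the white nodes.

**Theorem 2.**

*(i) Let $\mathfrak g$ be non-split with $\mathfrak g_{\mathbb C}$ simple. Up to isomorphism, the pairs $(\mathfrak g,\mathfrak p_I)$ with $H^2_+\ne0$ are the Riemannian conformal ones, $\mathfrak g=\mathfrak{so}(1,n+1)$ with $n\ge3$, the pair with $\mathfrak g=\mathfrak{su}(1,2)$, and those in Table 1. The table gives $\mathfrak S$.*

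*(ii) Let $\mathfrak g$ be complex simple, regarded as real, with highest root $\lambda$ and grading element $Z$. Then*
$$\mathfrak S=2\max\,(\dim_{\mathbb C}\mathfrak p_K-1),\qquad K=\operatorname{supp}(w_1\cdot\lambda)\cup\operatorname{supp}(w_2\cdot0).$$
*The maximum is over $w_1,w_2$ in the Hasse diagram of $\mathfrak p$, of total length $2$, with $(w_1\cdot\lambda+w_2\cdot0)(Z)<0$. The dot denotes the affine Weyl action, and supports refer to the basis of fundamental weights.*

**Table 1.** Here $p\le q$ and $N=p+q$.

| Row | $\mathfrak g$ | Range | $I$ | $\mathfrak S$ |
|---|---|---|---|---|
| 1 | $\mathfrak{sl}(n,\mathbb H)$, $n\ge3$ | | $\{1\},\{1,s\}$ | $4n^2-12n+17$ |
| 2 | | $2\le s\le n-2$ | $\{s\}$ | $4(n^2-2n-s(n-s))+17$ |
| 3 | $\mathfrak{su}(p,q)$, $N\ge4$ | $p=1$ | $\{1\}$ | $(N-2)^2+3$ |
| 4 | | $p\ge2$ | $\{1\}$; $\{1,p\}$ if $p=q$ | $(N-2)^2+4$ |
| 5 | | $p=2<q$ | $\{2\},\{1,2\}$ | $(N-3)^2+8$ |
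| 6 | | $p\ge3$ | $\{2\},\{1,2\}$ | $(N-3)^2+9$ |
| 7 | | $p=q=2$ | $\{2\}$ | $7$ |
| 8 | | $p=q\ge3$ | $\{p\}$ | $3p^2-6p+9$ |
| 9 | | $q=p+1\ge4$ | $\{p\}$ | $3p^2-2p+4$ |
| 10 | $\mathfrak{so}(p,q)$, $N\ge7$, $q\ge p+2$ | $p=2$ | $\{1\}$ | $\binom{N-3}2+4$ |
| 11 | | $p=2$ | $\{2\},\{1,2\}$ | $\binom{N-3}2+4$ |
| 12 | | $p\ge3$ | $\{1\},\{1,2\}$ | $\binom{N-3}2+6$ |
| 13 | | $p\ge3$ | $\{2\}$ | $\binom{N-3}2+5$ |
| 14 | | $p=3$ | $\{3\},\{2,3\}$ | $\binom{N-4}2+9$ |
| 15 | | $p\ge4$ | $\{3\},\{2,3\}$ | $\binom{N-4}2+10$ |
| 16 | $\mathfrak{sp}(p,q)$, $N=n+2\ge3$ | $p=1$ | $\{1\}$ | $2n^2+n+8$ |
| 17 | | $p\ge2$ | $\{1\}$; $\{1,p\}$ if $p=q$ | $2n^2+n+9$ |
| 18 | | $p=q$ | $\{p\}$ | $6p^2-7p+8$ |
| 19 | | $q=p+1\ge3$ | $\{p\}$ | $6p^2-3p+8$ |
| 20 | $\mathfrak{so}^*(2\ell)$, $\ell\ge5$ | | $\{1\}$ | $2\ell^2-9\ell+16$ |
| 21 | | $\ell=2m$ | $\{m\}$ | $6m^2-13m+20$ |
| 22 | $E_{6(2)}$ | | $\{2\}$ | $43$ |
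| 23 | $E_{6(-14)}$ | | $\{2\}$ | $38$ |
| 24 | $E_{6(-26)}$ | | $\{1\}$ | $40$ |
| 25 | $E_{7(-5)}$ | | $\{1\}$ | $76$ |
| 26 | $E_{7(-25)}$ | | $\{1\}$ | $69$ |
| 27 | $E_{7(-25)}$ | | $\{7\}$ | $74$ |
| 28 | $E_{8(-24)}$ | | $\{8\}$ | $147$ |

Rows 3, 7, 10 and the entries $I=\{1\}$ of rows 1, 4, 12 correspond to the earlier results cited above. The new cases include quaternionic contact structures (rows 16, 17), Lie contact structures (rows 11, 13) and quaternionic Grassmannian structures (row 2).

### Method

The main idea comes from Kruglikov, Winther and Zalabová [KWZ]. In the quaternionic case they use a split one-parameter group to push a curvature tensor into an extremal weight space, where the problem becomes one about a compact group. We do this for all real forms, including the positive prolongation, and obtain a formula for $\mathfrak U$ (§2).

Most models come from the bracket deformation of [KT] (§3). Erickson [E] and Aldape [A] have applied this deformation to real forms in order to construct essential automorphisms. We solve the compact orbit problems in §4 and evaluate the formula in §5. Three infinite families not covered by §3 or by earlier work receive separate models in §6.

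## 2. Reduction to a compact group

Fix a Cartan involution $\theta$ and a restricted root decomposition $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak m\oplus\mathfrak a\oplus\mathfrak n$ such that $\mathfrak m\oplus\mathfrak a\oplus\mathfrak n\subset\mathfrak p$ and the grading element $Z$ lies in $\mathfrak a$. The algebra $\mathfrak m$ is compact. Let $M$ be the corresponding connected group and $\mathfrak t\subset\mathfrak m$ a maximal torus.

Choose compatible simple roots $\alpha_i$ for $(\mathfrak t\oplus\mathfrak a)_{\mathbb C}$. A bar over a weight denotes restriction to $\mathfrak a$. We write $\mathfrak g_\alpha$ for restricted root spaces and $E_\alpha$ for complex root vectors.

Identify $H^2(\mathfrak g_-,\mathfrak g)$ with the harmonic elements of $\Lambda^2\mathfrak g_+\otimes\mathfrak g$. By Kostant's theorem [Ko; CS, §3.3], its complexification is a multiplicity-free sum of irreducible modules $V_\mu$, indexed by two data:

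- the highest root $\lambda$ of a simple ideal of $\mathfrak g_{\mathbb C}$;
- a *word* $w=(jk)=s_js_k$, where $j$ is crossed and $k\neq j$ is crossed or adjacent to $j$.

The module $V_\mu$ has lowest weight $\mu=-w\cdot\lambda$ and lowest weight vector
$$\phi_0=E_{\alpha_j}\wedge E_{s_j\alpha_k}\otimes E_{-w\lambda}.\tag{1}$$
Put $\mu_i=\langle\mu,\alpha_i^\vee\rangle$.

Let $V\subset H^2_+$ be a real irreducible submodule, so $V_{\mathbb C}=V_\mu+\overline{V_\mu}$. Let $L\subset V$ be the $\mathfrak a$-weight space of weight $\bar\mu$. It is annihilated by $\bar{\mathfrak n}\cap\mathfrak g_0$. It is irreducible under $\mathfrak m$, because $V=U(\mathfrak n\cap\mathfrak g_0)L'$ for every nonzero $\mathfrak m$-submodule $L'\subset L$. Moreover, $L_{\mathbb C}=L_\mu+\overline{L_\mu}$, where $L_\mu=U(\mathfrak m_{\mathbb C})\phi_0$.

For a simple restricted root $\sigma$, let $D_\sigma$ consist of the white nodes restricting to $\sigma$ and the connected black components adjacent to them. This is the Satake diagram of the real rank one subalgebra generated by $\mathfrak g_{\pm\sigma}$. Define
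$$K=\{\sigma:\mu_i\ne0\text{ for some }i\in D_\sigma\},\qquad o(L)=\min_{0\ne\phi\in L}\dim M\phi .$$

**Theorem 3.** *We have $\mathfrak U=\max_V\mathfrak U_V$, where*
$$\mathfrak U_V:=\max_{0\ne\phi\in V}\dim\mathfrak s^\phi=\dim\mathfrak p_K-1-o(L).\tag{2}$$
*The maximum in (2) is attained in $L$.*

*Proof.* If $\psi'$ is the component of $\psi\in H^2_+$ in $V$, then $\mathfrak s^\psi\subset\mathfrak s^{\psi'}$. This proves the first assertion.

*Step 1: degeneration.* For $k\ge0$, the space $\mathfrak s_k^\psi$ is the kernel of the linear map
$$X\mapsto\big((Y_1,\dots,Y_k)\mapsto(\operatorname{ad}_{Y_1}\cdots\operatorname{ad}_{Y_k}X)\psi\big),\qquad Y_i\in\mathfrak g_{-1}.$$
Hence $\dim\mathfrak s^\psi$ is upper semicontinuous in $\psi$. It is also invariant under rescaling and under the connected group $G_0$.

The $G_0$-orbit of $0\neq\psi\in V$ spans $V$, so we may assume that $\psi$ has a nonzero component $\phi\in L$. For strictly dominant $A\in\mathfrak a$,
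$$e^{t\bar\mu(A)}\exp(-tA)\psi\longrightarrow\phi\qquad(t\to\infty).$$
Thus $\dim\mathfrak s^\psi\le\dim\mathfrak s^\phi$.

*Step 2: the shape of $\mathfrak s=\mathfrak s^\phi$ for $0\ne\phi\in L$.* The algebra $\mathfrak s$ contains $\bar{\mathfrak n}$ and is normalized by $\mathfrak a$. On $L$, the algebra $\mathfrak m$ acts by skew operators and $\mathfrak a$ acts by real scalars. Therefore
$$\mathfrak s\cap(\mathfrak m\oplus\mathfrak a)=\mathfrak m_\phi\oplus\ker\bar\mu,$$
where $\mathfrak m_\phi$ is the annihilator of $\phi$ in $\mathfrak m$. Note that $\bar\mu\ne0$, since $\mu(Z)>0$.

Suppose $0\ne X\in\mathfrak s\cap\mathfrak g_\alpha$ with $\alpha>0$. Then $X$ and $\theta X$ generate an $\mathfrak{sl}_2$ with $[X,\theta X]\in\mathfrak a$. By $\mathfrak{sl}_2$-theory, $\operatorname{ad}_X^2:\mathfrak g_{-\alpha}\to\mathfrak g_\alpha$ is bijective, so $\mathfrak g_\alpha\subset\mathfrak s$.

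It follows that $\mathfrak q=\mathfrak s+\mathfrak m+\mathfrak a$ is a subalgebra. It contains $\bar{\mathfrak n}\oplus\mathfrak m\oplus\mathfrak a$, so it is opposite to a standard parabolic subalgebra. Moreover,
$$\dim\mathfrak s=\dim\mathfrak q-1-\dim M\phi .$$

*Step 3: identification of $\mathfrak q$.* For simple $\sigma$, put $\mathfrak c_\sigma=[\mathfrak g_\sigma,\mathfrak g_{-\sigma}]$. If $\mathfrak g_\sigma\subset\mathfrak s$, then $\mathfrak c_\sigma\phi=0$. Conversely, suppose $\mathfrak c_\sigma\phi=0$.

- If $\sigma$ is uncrossed and $X\in\mathfrak g_\sigma$, then $\theta X$ and $[X,\theta X]$ kill $\phi$. Hence so does $X$.
- If $\sigma$ is crossed, then $[\mathfrak g_\sigma,\mathfrak g_{-1}]\subset\mathfrak c_\sigma+(\bar{\mathfrak n}\cap\mathfrak g_0)\subset\mathfrak s_0$.

In both cases $\mathfrak g_\sigma\subset\mathfrak s$.

Now $\mathfrak c_\sigma$ is an ideal of $\mathfrak m\oplus\mathfrak a$ and $L$ is irreducible. So $\mathfrak c_\sigma$ kills $\phi$ if and only if it kills $L$, or equivalently $\phi_0$. Its complexification is generated by the coroots of $D_\sigma$ and the vectors $E_{\pm\alpha_i}$ for black $i\in D_\sigma$. Hence it kills $\phi_0$ exactly when $\sigma\notin K$. Thus $\mathfrak q$ is opposite to $\mathfrak p_K$. ∎

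## 3. The deformation model

We use the local form of the extension construction [CS, §1.5.15; KT, Lemma 4.1.4].

**(E)** *Let $\mathfrak f$ be a Lie algebra and $\iota:\mathfrak f\to\mathfrak g$ a linear injection with $\iota(\mathfrak f)+\mathfrak p=\mathfrak g$. Suppose that $\kappa(x,y)=[\iota x,\iota y]-\iota[x,y]$ vanishes whenever $\iota x\in\mathfrak p$. Then there is a locally homogeneous Cartan geometry of type $(\mathfrak g,\mathfrak p)$, with curvature $\kappa$ at a base point, whose symmetry algebra contains $\mathfrak f$.*

Let $\alpha,\beta,\gamma$ be the restrictions to $\mathfrak a$ of $\alpha_j$, $s_j\alpha_k$, $w\lambda$. Call $w$ *good* if $\gamma>0$ and $\gamma\notin\{\alpha,\beta\}$.

If some simple restricted root differs from both $\bar\alpha_j$ and $\bar\alpha_k$, then $w$ is good. Indeed, that root has positive coefficient in $\gamma$ and zero coefficient in $\alpha$ and $\beta$. In particular:

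**(G)** *In real rank at least three, every word is good. In real rank two, $(jk)$ is good if $k$ is black or $\bar\alpha_j=\bar\alpha_k$.*

**Proposition 4.** *If $w$ is good, there is a non-flat regular normal geometry with harmonic curvature in $V$ and at least $\mathfrak U_V$ independent symmetries.*

*Proof.* Choose $\phi\in L$ attaining (2), and put $\mathfrak s=\mathfrak s^\phi$. We first show that $\mathfrak s\cap\mathfrak p$ kills $\phi$ as an element of $\Lambda^2\mathfrak g_+\otimes\mathfrak g$.

Suppose $\mu_i=0$. Then $\langle\lambda+\rho,w^{-1}\alpha_i^\vee\rangle=1$, where $\rho$ is the half-sum of the positive roots. So $w^{-1}\alpha_i>0$, and $w$ belongs to the Hasse diagram of the complex parabolic subalgebra in which only $i$ is uncrossed. Kostant's theorem for that subalgebra gives $E_{-\alpha_i}\phi_0=0$. Since $\mu_i=0$, also $E_{\alpha_i}\phi_0=0$.

Consequently $\mathfrak g_\sigma\phi_0=0$ for $\sigma\notin K$. As $\mathfrak g_\sigma$ is real and $\mathfrak m$-stable, it kills $L$. By the proof of Theorem 3, $\mathfrak s_+$ lies in the subalgebra generated by these $\mathfrak g_\sigma$. This proves the claim.

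By (1), $\phi\in\mathfrak g_\alpha\wedge\mathfrak g_\beta\otimes\mathfrak g_{-\gamma}$. Regard $\phi$ as a two-form on $\mathfrak g$ using the Killing form. Since $w$ is good, $\phi$ takes values in $\bar{\mathfrak n}\subset\mathfrak s$ and satisfies $\phi(\phi(x,y),z)=0$.

It is also a cocycle on $\mathfrak s$. Indeed, it is closed on $\mathfrak g_-$, and for $x\in\mathfrak s\cap\mathfrak p$ Cartan's formula gives $i_x\,d\phi=x\cdot\phi=0$.

Hence $[x,y]-\phi(x,y)$ is a Lie bracket on $\mathfrak s$. Apply (E) to the inclusion of this Lie algebra in $\mathfrak g$. The curvature is $\phi$, which is nonzero, harmonic and of positive degree. ∎

## 4. The compact orbit problems

A subalgebra of $\mathfrak m$ fixes a nonzero vector of $L$ if and only if it fixes one of $L_\mu$. So $o$ can be computed in either module, and we ignore ideals of $\mathfrak m$ that act trivially. We use the following notation:

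- $[a_1,\dots,a_k]$ is the $\mathfrak{sp}(1)^k$-module $S^{a_1}\mathbb C^2\otimes\dots\otimes S^{a_k}\mathbb C^2$, with all $a_i>0$.
- $\mathcal H^k_d$ is the $\mathfrak{so}(d)$-module of harmonic polynomials of degree $k>0$.
- $Y_d\subset(\mathbb R^d)^{\otimes3}$ is the module of trace-free tensors of Young type $(2,1)$.
- $\mathcal H^{2,2}_d$ is the module of harmonic polynomials of bidegree $(2,2)$ on $\mathbb C^d$.

**Lemma 5.**

(a) *If $\mu_i=0$ at all black nodes, then $o=0$ when the coefficients $\mu_i$ agree across all arrows of the Satake diagram, and $o=1$ otherwise.*

(b) *$o[4]=2$, $o[a,a]=3$, $o[3,1]=o[5,1]=o[1,2,1]=5$ and $o[2,3,1]=6$.*

(c) *$o(\mathcal H^k_d)=d-1$ for $d\ge2$, and $o(Y_d)\ge d-1$ for $d\ge3$. Moreover $o(Y_6)=9$ and $o(Y_8)=13$.*

(d) *For $\mathfrak{su}(d)$, $d\ge2$, we have $o(\mathcal H_d^{2,2})=2d-2$. Every nontrivial irreducible submodule of $(\mathbb C^d)^{\otimes3}$ or its dual has $o\ge2d-2$.*

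(e) *For $\mathfrak u(d)$, $o(S^3\mathbb C^d)=2d-1$. For $\mathfrak{sp}(n)$, $o(S^4\mathbb C^{2n})=4n-2$.*

*Proof.* (a) The module $L_\mu$ is a character. It is trivial exactly when $\mu|_{\mathfrak t}=0$.

(b) A stabilizer contains none of the $k\le3$ simple factors. So it is abelian, or it contains an $\mathfrak{sp}(1)$ embedded diagonally in two or three factors.

The largest torus fixing a nonzero vector has dimension $k$ if all $a_i$ are even, and $k-1$ otherwise. A diagonal in two factors fixes a nonzero vector exactly when the two exponents agree. It can then be enlarged only by a circle in the third factor, and this is possible exactly when the third exponent is even. A diagonal in three factors has trivial centralizer, and it has a fixed vector in $[2,3,1]$ by the Clebsch–Gordan formula. The values follow.

(c) A zonal polynomial is fixed by $\mathfrak{so}(d-1)$. For $d\ne4$, every proper subalgebra of $\mathfrak{so}(d)$ has codimension at least $d-1$ [MS]. The case $d=4$ follows from (b). This proves the first sentence.

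Now let $d=6$ or $8$. By the branching rule, the standard $\mathfrak{so}(d-2)$ fixes a nonzero vector of $Y_d$, and the standard $\mathfrak{so}(d-1)$ does not. The element $-1\in SO(d)$ acts by $-1$, so no stabilizer has full rank.

For $d=6$, the subalgebras of rank at most $2$ and dimension greater than $6$ are the standard $\mathfrak{so}(5)$ and $\mathfrak{su}(3)$. As an $\mathfrak{su}(4)$-module, $Y_6$ corresponds to the partition $(3,2,1,0)$. No constant triple interlaces this partition, so $\mathfrak{su}(3)$ fixes no nonzero vector. Thus $o=15-6=9$.

For $d=8$, the compact algebras of rank at most $3$ and dimension greater than $15$ are $\mathfrak{so}(7)$, $\mathfrak{sp}(3)$ and the algebra of type $G_2\times A_1$. The last two have no faithful real representation of dimension $8$. An $\mathfrak{so}(7)$ is embedded either in the standard way or by the spin representation, and $Spin(7)$ contains $-1$. Thus $o=28-15=13$.

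(d) Every proper subalgebra of $\mathfrak{su}(d)$ has codimension at least $2d-2$, except $\mathfrak{sp}(2)\subset\mathfrak{su}(4)$. This follows from the classification of maximal subalgebras [D]. The group $Sp(2)$ is transitive on $S^7$ and contains $-1$, so it fixes no nonzero vector in either kind of module. The zonal element of $\mathcal H^{2,2}_d$ attains the bound.

(e) Let $f\ne0$ be a homogeneous holomorphic polynomial of positive degree on a Hermitian space, and let $H$ be a compact group of unitary maps fixing $f$. Choose a unit vector $v$ maximizing $|f|$. Then $\ker df_v=v^\perp$, so $T:=\mathfrak hv\subset v^\perp$. Applying this to commutators gives $\operatorname{Im}\langle Xv,Yv\rangle=0$ for $X,Y\in\mathfrak h$. Thus the Hermitian form is real on $T$. Put $k=\dim_{\mathbb R} T$.

For $H\subset U(d)$, we obtain $H_v\subset O(k)\times U(d-1-k)$. Therefore
$$\dim H\le\tfrac12k(k+1)+(d-1-k)^2\le(d-1)^2 .$$
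The stabilizer of $z_1^3$ attains this bound.

For $H\subset Sp(n)$, write $v^\perp=\mathbb C\,jv\oplus\mathbb H^{n-1}$. Let $\mathbb H^m$ be the quaternionic span of the projection of $T$ to $\mathbb H^{n-1}$. Then $k\le2m+1$, and $H_v\subset H'\times Sp(n-1-m)$, where $H'$ is the image of $H_v$ in $Sp(m)$.

We claim that $\dim H'\le\dim Sp(m)-2m$. This is clear for $m=0$. Otherwise choose $t\in T$ with nonzero projection $t'\in\mathbb H^m$. Since $H_v$ fixes $jv$, the compact orbit $H_vt$ lies in the affine space $t+(T\cap\mathbb H^m)$, of dimension at most $2m$. Hence $\dim H't'\le2m-1$, whereas $\dim Sp(m)t'=4m-1$. This proves the claim.

It follows that
$$\dim H\le1+\dim Sp(m)+\dim Sp(n-1-m)\le1+\dim Sp(n-1).$$
The stabilizer of $z_1^2z_2^2$ attains this bound, where $z_1,z_2$ are coordinates on a quaternionic line. ∎

## 5. Computation of $\mathfrak U$

Put $r_i=\langle\lambda,\alpha_i^\vee\rangle$, $c=-\langle\alpha_k,\alpha_j^\vee\rangle$, $z=\alpha_k(Z)\in\{0,1\}$ and $\nu=\lambda(Z)$. By (1),
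$$\mu=(r_j+1)\alpha_j+(r_k+1)(\alpha_k+c\alpha_j)-\lambda .$$
Thus $V_\mu$ has positive degree exactly when
$$\nu\le r_j+(r_k+1)(z+c).\tag{3}$$

### 5.1 The words of positive degree

Let $\mathfrak g$ be non-split with $\mathfrak g_{\mathbb C}$ simple of rank $\ell$. We leave $\mathfrak{so}(1,n+1)$ and $\mathfrak{su}(1,2)$ to §7. By the low-dimensional isomorphisms, the remaining algebras are those of Table 1 and $F_{4(-20)}$.

We solve (3), recovering the relevant part of Yamaguchi's list [Y]. Crossed nodes are white and stable under the arrows. Words are listed up to complex conjugation. Their entries are Dynkin nodes, whereas $I$ consists of restricted roots.

**$\mathfrak{sl}(n,\mathbb H)$.** The white nodes are even, so $r_j=0$. If $k$ is crossed, the right side of (3) is $1<\nu$. Otherwise (3) reads $|I|\le r_k+1$. Up to the diagram symmetry, we obtain $I=\{s\}$ with $(2s,2s\pm1)$, and $I=\{1,s\}$ with $(21)$.

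**$\mathfrak{su}(p,q)$.** Here $\nu$ is the number of crossed Dynkin nodes, and (3) forces $\nu\le4$.

- For $\nu=1$: $p=q$, $I=\{p\}$ and $w=(p,p+1)$.
- For $\nu=2$: $I=\{1\}$ with $(12)$ or $(1\ell)$; $I=\{2\}$ with $(21)$; or $q=p+1$ and $I=\{p\}$ with $(p,p+1)$.
- For $\nu=3$: $p=q$ and $I=\{1,p\}$ with $(1\ell)$. If $p=2$, the words $(12),(21)$ also occur.
- For $\nu=4$: $I=\{1,2\}$ with $(21)$.

**$\mathfrak{so}(p,q)$.** Here $\lambda=\omega_2$ and $c\le1$. The first restricted root contributes $1$ to $\nu$ when crossed, and each other contributes $2$. So (3) forces $j,k$ to be adjacent, with one of them equal to $2$. The solutions are:

- $(12)$ for $I=\{1\},\{1,2\}$;
- $(21)$ for $I=\{2\},\{1,2\}$;
- $(23)$ for $I=\{2\}$, together with its mirror image $(24)$ in type $D_4$;
- $(32)$ for $I=\{3\},\{2,3\}$.

**$\mathfrak{sp}(p,q)$.** Here $\lambda=2\omega_1$ and the white nodes are even. As for $\mathfrak{sl}(n,\mathbb H)$, the node $k$ must be black, and (3) reads $\nu\le(r_k+1)c$. We obtain $(21)$ for $I=\{1\}$, and for $I=\{1,p\}$ if $p=q$. For $I=\{p\}$ we obtain $(\ell,\ell-1)$ if $q=p$, and $(\ell-1,\ell)$ if $q=p+1$.

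**$\mathfrak{so}^*(2\ell)$.** If $k$ is crossed, then $\nu\ge3$, while the right side of (3) is at most $2$. Otherwise $r_k=0$ and $\nu\le r_j+1$. We obtain $I=\{1\}$ with $(21),(23)$, and, for $\ell=2m$, $I=\{m\}$ with $(\ell,\ell-2)$.

**Type $E$.** Write $\lambda=\sum n_i\alpha_i=\omega_a$. Then $n_a=2$, and the neighbour of $a$ has coefficient $3$. If $k=a$, then (3) gives $n_j\le2c$, which is impossible. Otherwise $n_j+zn_k\le\nu\le r_j+z+c$. This forces $j$ to be the only crossed node, with $n_j=1$ or $j=a$, and $k$ to be its unique neighbour. These are rows 22–28.

**$F_{4(-20)}$.** The only word is $(43)$, and (3) would read $2\le1$. So $H^2_+=0$.

### 5.2 Evaluation

Table 2 lists one word for each row of Table 1. The weight $\mu$ comes from (1), in Bourbaki coordinates. The set $K$ and the module $L_\mu$ (up to duality and automorphisms of $\mathfrak m$) are read from the Satake diagram. Lemma 5 then gives $o$. A dash means that Lemma 5(a) applies.

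**Table 2.**

| Row | $w$ | $\mu$ | $K$ | $L_\mu$ | $o$ |
|---|---|---|---|---|---|
| 1 | $(21)$ | $\epsilon_1+\epsilon_2-3\epsilon_3+\epsilon_{2n}$ | $1,2,n-1$ | $[3,1]$ | $5$ |
| 2 | $(2s,2s+1)$ | $-\epsilon_1+2\epsilon_{2s}-\epsilon_{2s+1}-\epsilon_{2s+2}+\epsilon_{2n}$ | $1,s-1,s,s+1,n-1$ | $[1,2,1]$ | $5$ |
| 3 | $(1\ell)$ | $\epsilon_1-2\epsilon_2+2\epsilon_{N-1}-\epsilon_N$ | $1$ | $\mathcal H^{2,2}_{N-2}$ | $2N-6$ |
| 4 | $(1\ell)$ | as in row 3 | $1,2$ | – | $0$ |
| 5 | $(21)$ | $\epsilon_1+\epsilon_2-3\epsilon_3+\epsilon_N$ | $1,2$ | $S^3\mathbb C^{N-4}$ | $2N-9$ |
| 6 | $(21)$ | as in row 5 | $1,2,3$ | – | $1$ |
| 7 | $(p,p+1)$ | $-\epsilon_1+2\epsilon_p-\epsilon_{p+1}-\epsilon_{p+2}+\epsilon_N$ | $1,2$ | – | $1$ |
| 8 | $(p,p+1)$ | as in row 7 | $1,p-2,p-1,p$ | – | $1$ |
| 9 | $(p,p+1)$ | as in row 7 | $1,p-1,p$ | – | $1$ |
| 10 | $(12)$ | $2(\epsilon_1-\epsilon_2-\epsilon_3)$ | $1,2$ | $\mathcal H^2_{N-4}$ | $N-5$ |
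| 11 | $(21)$ | $\epsilon_2-3\epsilon_3$ | $1,2$ | $\mathcal H^3_{N-4}$ | $N-5$ |
| 12 | $(12)$ | as in row 10 | $1,3$ | – | $0$ |
| 13 | $(21)$ | as in row 11 | $1,2,3$ | – | $0$ |
| 14 | $(32)$ | $-\epsilon_1+\epsilon_2+\epsilon_3-3\epsilon_4$ | $1,3$ | $\mathcal H^3_{N-6}$ | $N-7$ |
| 15 | $(32)$ | as in row 14 | $1,3,4$ | – | $0$ |
| 16 | $(21)$ | $\epsilon_1+\epsilon_2-4\epsilon_3$ | $1$ | $S^4\mathbb C^{2n}$ | $4n-2$ |
| 17 | $(21)$ | as in row 16 | $1,2$ | $[4]$ | $2$ |
| 18 | $(\ell,\ell-1)$ | $-2\epsilon_1+\epsilon_{\ell-1}+3\epsilon_\ell$ | $1,p-1,p$ | $[2,2]$ | $3$ |
| 19 | $(\ell-1,\ell)$ | $-2\epsilon_1+3\epsilon_{\ell-1}-\epsilon_\ell$ | $1,p-1,p$ | $[2,3,1]$ | $6$ |
| 20 | $(21)$ | $\epsilon_2-3\epsilon_3$ | $1,2$ | $[3,1]$ | $5$ |
| 21 | $(\ell,\ell-2)$ | $-\epsilon_1-\epsilon_2+\epsilon_{\ell-2}+\epsilon_{\ell-1}+2\epsilon_\ell$ | $1,m-2,m-1,m$ | $[1,1]$ | $3$ |
| 22 | $(24)$ | $4\omega_2-\omega_3-\omega_4-\omega_5$ | $2,3,4,5$ | – | $0$ |
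| 23 | $(24)$ | as in row 22 | $1,2,6$ | $Y_6$ | $9$ |
| 24 | $(13)$ | $3\omega_1-\omega_2-\omega_4$ | $1,6$ | $Y_8$ | $13$ |
| 25 | $(13)$ | $4\omega_1-\omega_3-\omega_4$ | $1,3,4$ | – | $0$ |
| 26 | $(13)$ | as in row 25 | $1,6$ | $Y_8$ | $13$ |
| 27 | $(76)$ | $3\omega_7-\omega_1-\omega_5$ | $1,6,7$ | $\mathcal H^1_8$ | $7$ |
| 28 | $(87)$ | $4\omega_8-\omega_6-\omega_7$ | $6,7,8$ | – | $0$ |

The centre of $\mathfrak m$ acts trivially in rows 3, 20 and 23. In row 5, the element $\operatorname{diag}(i,-i,0,\dots,0,-i,i)$ acts by a nonzero imaginary scalar, so $\mathfrak m$ acts as the full algebra $\mathfrak u(N-4)$.

The dimension of $\mathfrak p_K$ is the mean of the dimensions of $\mathfrak g$ and of its Levi factor. Substitution in (2) gives the numbers in Table 1. For example, row 16 gives
$$(2n^2+5n+7)-1-(4n-2)=2n^2+n+8.$$
In rows 22–28, $\dim\mathfrak p_K$ equals $44,48,54,77,83,82,148$ respectively.

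It remains to check that the other words of §5.1 give nothing larger.

- **$\mathfrak{sl}(n,\mathbb H)$ and $\mathfrak{so}^*(2\ell)$.** The word $(23)$ has the same $K$ as $(21)$, and $L_\mu=[3,1]$. The words $(2s,2s-1)$ are covered by the diagram symmetry, under which the value in row 2 is invariant.
- **$\mathfrak{su}(p,q)$.** The word $(12)$ has $\mu=2\epsilon_1-2\epsilon_2-\epsilon_3+\epsilon_N$. For $p=1$, Lemma 5(d) shows that row 3 dominates. For $p\ge2$, we have $K\supset\{1,2\}$, so row 4 dominates. The same holds for $(21)$ when $N=4$ and $I=\{1,2\}$. For $N=5$, the word $(23)$ gives $14-1-1=12$, as does row 5.
- **$\mathfrak{so}(p,q)$.** Rows 10–13 compare $(12)$ with $(21)$. The word $(23)$ has $\mu=-\epsilon_1+2\epsilon_2-2\epsilon_3-\epsilon_4$, with $\epsilon_4=0$ if $N=7$. For $p\ge3$, we have $K\supset\{1,2,3\}$, so row 13 dominates. For $p=2$, we have $K=\{1,2\}$ and $L\subset Y_{N-4}$, so row 11 dominates by Lemma 5(c).
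- **$\mathfrak{sp}(1,2)$.** The word $(23)$ has $L_\mu=[5,1]$ and $o=5>2$.

Thus Table 1 gives $\mathfrak U$.

### 5.3 Complex algebras regarded as real

Here $\mathfrak g_{\mathbb C}$ is a sum of two copies of $\mathfrak g$, with corresponding nodes $i,i'$ joined by arrows. Up to conjugation, $-\mu=(w_1\cdot\lambda,\,w_2\cdot0)$, with $w_1,w_2$ as in Theorem 2(ii).

The two entries differ, because $\lambda+\rho$ and $\rho$ are not Weyl conjugate. Hence $o=1$ by Lemma 5(a). Formula (2) becomes $\mathfrak U_V=2\dim_{\mathbb C}\mathfrak p_K-2$, so the expression in Theorem 2(ii) equals $\mathfrak U$.

## 6. The remaining infinite families

We use the following facts from [CS, §3.1]. Suppose $H^1(\mathfrak g_-,\mathfrak g)$ vanishes in positive degrees. This holds outside the projective and contact projective types [Y], and so in all cases below.

- Every regular infinitesimal flag structure determines a regular normal geometry with the same infinitesimal symmetries.
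- Every regular Cartan geometry induces such a structure. Passing to the normal geometry changes the degree-one part of the curvature by a coboundary.

### 6.1 Definite quaternionic contact structures

**Proposition 6.** *For every $n\ge1$, the group $Sp(n)\times SU(2,1)$ acts almost effectively on a non-flat geometry of type $(\mathfrak{sp}(1,n+1),\mathfrak p_1)$. Hence the value $2n^2+n+8$ in row 16 is attained.*

*Proof.* Such a geometry is equivalent to a distribution whose symbol is the definite quaternionic Heisenberg algebra [CS, §4.3.3]. Consider the symmetric decompositions
$$\mathfrak{sp}(n)=\mathfrak{sp}(n-1)\oplus\mathfrak{sp}(1)\oplus D_1,\qquad\mathfrak{su}(2,1)=\mathfrak u(1)\oplus\mathfrak{sp}(1)\oplus D_2,$$
where $D_1=\mathbb H^{n-1}$ and $D_2=\mathbb H$. In both, $\mathfrak{sp}(1)=\operatorname{Im}\mathbb H$ acts on $D_i$ by scalar multiplication.

Normalize invariant forms $b_1,b_2$ on the two algebras so that they restrict to the standard positive form on $\operatorname{Im}\mathbb H$. Then $b_1$ is positive on $D_1$ and $b_2$ is negative on $D_2$.

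Take the homogeneous space with isotropy algebra $\mathfrak{sp}(n-1)\oplus\mathfrak u(1)\oplus\mathfrak{sp}(1)_{\rm diag}$. This algebra contains no nonzero ideal of $\mathfrak{sp}(n)\oplus\mathfrak{su}(2,1)$. The subspace $D=D_1\oplus D_2$ defines an invariant distribution of corank three. Identify its normal space with $\operatorname{Im}\mathbb H$ by $(\xi_1,\xi_2)\mapsto\xi_1-\xi_2$. By invariance of the $b_i$, the Levi bracket $\mathcal L$ satisfies
$$\langle\mathcal L(x,y),\xi\rangle=g(\xi x,y),\qquad g=b_1|_{D_1}\oplus(-b_2|_{D_2}).$$
Since $g$ is positive definite, this is the required symbol.

If the geometry were flat, $\mathfrak{sp}(n)\oplus\mathfrak{su}(2,1)$ would embed in $\mathfrak{sp}(1,n+1)$. Then $\mathfrak{sp}_{2n}(\mathbb C)\oplus\mathfrak{sl}_3(\mathbb C)$ would have a faithful self-dual module of dimension $2n+4$. But every nontrivial self-dual $\mathfrak{sl}_3$-module has dimension at least $6$. A faithful self-dual module of the sum therefore has dimension at least $\min(2n+6,12n)>2n+4$. ∎

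### 6.2 Two families of real rank two

In rows 5 and 11, the word $(21)$ has $\gamma=\beta$, so it is not good.

**Proposition 7.** *The values in rows 5 and 11 are attained.*

*Proof.* We treat two cases together: $\mathbb F=\mathbb R$ with $\mathfrak g=\mathfrak{so}(2,d+2)$ and $d\ge3$, and $\mathbb F=\mathbb C$ with $\mathfrak g=\mathfrak{su}(2,d+2)$ and $d\ge1$. The simple restricted roots are $\epsilon_1-\epsilon_2$ and $\epsilon_2$. For both choices of $I$, we have $\epsilon_2(Z)=1$.

Let $A\in\mathfrak a$ satisfy $\epsilon_1(A)=1$ and $\epsilon_2(A)=0$. The nonpositive part of the grading by $A$ is
$$(\mathbb RA\oplus\mathfrak u(W))\ltimes(W\oplus\operatorname{Im}\mathbb F),\qquad W=\mathbb F^{d+1,1}.$$
Here $\mathfrak u(W)$ consists of the skew-Hermitian $\mathbb F$-linear maps, and the bracket on $W$ is $\operatorname{Im}\langle\,,\rangle$. Hermitian forms are linear in the first argument.

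The root decomposition of $W$ is
$$W=\mathbb Fa\oplus W_0\oplus\mathbb Fb=\mathfrak g_{-\epsilon_1+\epsilon_2}\oplus\mathfrak g_{-\epsilon_1}\oplus\mathfrak g_{-\epsilon_1-\epsilon_2}.$$
We may write $a=v+u$ and $b=v-u$, where $v\perp u$ and $\langle v,v\rangle=-\langle u,u\rangle=1$. Choose a unit vector $e\in W_0$. The space $W'=\{u,e\}^\perp$ is positive definite of dimension $d$ and contains $v$.

*The Lie algebra.* Put $\tau=2/\sqrt3$. For $z\in\mathbb F$ and $s\in\operatorname{Im}\mathbb F$, define real-linear operators that vanish on $W'$ and satisfy
$$B_z(xu+ye)=\bar zy\,u+zx\,e,\qquad C_z(xu+ye)=\tau\bar z\bar y\,e,\qquad R_s(xu+ye)=3sx\,u+sy\,e .$$
Let $T_z=B_z+C_z$ and $\delta=\bar zz'-z\bar z'$. In the basis $(u,e)$,
$$[B_z,B_{z'}]=\operatorname{diag}(\delta,-\delta),\qquad[C_z,C_{z'}]=\operatorname{diag}(0,\tfrac43\delta),\qquad[B_z,C_{z'}]+[C_z,B_{z'}]=0 .$$
Hence $[T_z,T_{z'}]=R_{\delta/3}$. Direct calculation also gives $[R_s,T_z]=T_{-2sz}$.

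Thus $\mathfrak k=\mathfrak u(W')\oplus\{T_z\}\oplus\{R_s\}$ is a Lie algebra, and it preserves $\operatorname{Im}\langle\,,\rangle$. Set
$$\mathfrak f=(\mathbb RA\oplus\mathfrak k)\ltimes(W\oplus\operatorname{Im}\mathbb F).$$
Its dimension is $\binom{d+1}2+4$ for $\mathbb F=\mathbb R$ and $(d+1)^2+8$ for $\mathbb F=\mathbb C$. Since $N=d+4$, these are the required values.

*The geometry.* Define $\iota:\mathfrak f\to\mathfrak g$ by $T_z\mapsto B_z$ and by the identity on the other summands. The space $\iota(\mathfrak k)a$ contains $W_0\oplus(\operatorname{Im}\mathbb F)v$, which complements $\mathbb Fa$ in the tangent space to the null cone at $a$. The stabilizer of $\mathbb Fa$ in $\mathfrak u(W)$ lies in $\mathfrak p$. Therefore $\iota(\mathfrak f)+\mathfrak p=\mathfrak g$.

For $X\in\mathfrak g$, define $\zeta(X)=\langle X_{-\epsilon_2}a,e\rangle$ and $\eta(X)=\langle X_{-\epsilon_1},e\rangle$, where subscripts denote root components. Both functions vanish on $\mathfrak p$. The bracket relations show that the form $\kappa$ in (E) is the pullback of $\kappa_1+\kappa_2$, where
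$$\kappa_1(X,Y)=-\tau\,\overline{\big(\zeta(X)\eta(Y)-\zeta(Y)\eta(X)\big)}\;e,\qquad\kappa_2(X,Y)=-[C_{\zeta(X)},C_{\zeta(Y)}]\in\mathfrak m .$$
These have $\mathfrak a$-weights $\epsilon_2$ and $2\epsilon_2$, hence degrees $1$ and $2$. So (E) gives a regular Cartan geometry, and the symmetry algebra of its normalization contains $\mathfrak f$.

*Non-flatness.* It suffices to show that $\kappa_1$ is not a coboundary. Suppose $\kappa_1=\partial\chi$. We may take $\chi$ of $\mathfrak a$-weight $\epsilon_2$. Identify $X\in\mathfrak g_{-\epsilon_2}$ with $x=Xa\in W_0$, and let $y\in W_0$. Then $\chi(y)\in\mathbb Fa$ and $\chi(X)\in\mathfrak m\oplus\mathfrak a$, while $[X,y]$ is a fixed multiple of $\langle y,x\rangle b$. Therefore
$$-\tau\,\overline{\langle x,e\rangle\langle y,e\rangle}\,e=l(y)\,x+\chi(X)y-h(\langle y,x\rangle)\tag{4}$$
for some real-linear maps $l:W_0\to\mathbb F$ and $h:\mathbb F\to W_0$. Here $\chi(X)$ acts on $W_0$ as a skew-Hermitian map plus a real scalar.

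For $\mathbb F=\mathbb C$, the left side of (4) is nonzero and antilinear in both variables. The right side is a sum of terms that are each complex linear in at least one variable. This is impossible.

For $\mathbb F=\mathbb R$, put $y=x$ and pair (4) with $x$. We find that $|x|^2$ divides $\langle x,e\rangle^3$, which is impossible for $d\ge2$. ∎

## 7. Proof of Theorems 1 and 2

By §5 and the inequality $\mathfrak S\le\mathfrak U$, it remains to attain $\mathfrak U$ in every case.

**Real rank at least three.** Apply (G) and Proposition 4.

**Real rank two, $\mathfrak g_{\mathbb C}$ simple.** By (G), the words in Table 2 are good, except possibly in rows 5, 7, 10 and 11. Let $\sigma_1,\sigma_2$ be the simple restricted roots. The triple $(\alpha,\beta,\gamma)$ is $(\sigma_2,\sigma_1+\sigma_2,\sigma_1)$ in row 7 and $(\sigma_1,\sigma_1+\sigma_2,\sigma_2)$ in row 10. So these two words are good as well, and Proposition 4 applies. Rows 5 and 11 are covered by Proposition 7.

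**Real rank two, $\mathfrak g$ complex.** In the notation of §5.3, a node $i$ lies outside $K$ only if $w_1^{-1}\alpha_i$ is a simple root orthogonal to $\lambda$ and $w_2^{-1}\alpha_i$ is simple. In $A_2$, no simple root is orthogonal to $\lambda$. In $C_2$ and $G_2$, no Weyl element of length one or two maps a simple root to a simple root. Hence $K$ always contains both nodes, and all $\mathfrak U_V$ are equal.

It therefore suffices to find one good word of positive degree. The word $(jj')$ is good by (G), and it has positive degree when $\nu\le r_j+1$. A crossed $j$ with this property exists for every parabolic subalgebra of $A_2$ and $C_2$, and for $G_2/P_2$. For $G_2/P_1$ and $G_2/P_{1,2}$, the word $(12)$ satisfies (3). It is good, since $(\alpha,\beta,\gamma)=(\sigma_1,3\sigma_1+\sigma_2,\sigma_2)$.

**Real rank one.** The algebra $F_{4(-20)}$ has $H^2_+=0$. The others are as follows.

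- For $\mathfrak{sp}(1,n+1)$, $n\ge1$, apply Proposition 6.
- For $\mathfrak{su}(1,n+1)$, $n\ge2$, there are non-flat strictly pseudoconvex CR structures with $n^2+3$ symmetries [Kr].
- For $\mathfrak{su}(1,2)$, we have $\mu=3\alpha_1+\alpha_2$, so (2) gives $\mathfrak U=5-1-1=3$. Cartan's non-spherical homogeneous hypersurfaces [C] attain this value.
- For $\mathfrak{so}(1,n+1)$, $n\ge3$, the equality $\mathfrak S=\mathfrak U$ is known [DT, §1]. The value is $4,8,15$ for $n=3,4,6$ respectively, and $\binom{n-1}2+3$ otherwise.
- For $\mathfrak{sl}_2(\mathbb C)$, §5.3 gives $\mathfrak U=2$. Take a standard triple $E\in\mathfrak g_1$, $H\in\mathfrak g_0$, $F\in\mathfrak g_{-1}$. Let $\mathfrak f$ have basis $x,y$ with $[x,y]=2y$, and put $\iota x=F+2E$ and $\iota y=i(F+H)$. Then $\kappa(x,y)=-4iE$. This curvature is nonzero and lies in $\Lambda^2\mathfrak g_1\otimes\mathfrak g_1$, so it is regular and normal. By (E), the value $2$ is attained.

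This completes the proof. ∎
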